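\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Equilibrium Propagation Provably Trains Oscillator Ising Machines, Even at One-Bit Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Equilibrium Propagation (EP) trains wide Oscillator Ising Machines (OIMs) from random initialization with a finite nudge. Earlier evidence came from simulations, which used 10-bit parameters and 4-bit phase measurements. For the standard analog machine with one hidden layer, our guarantee holds whichever stable equilibrium each run reaches. We then give a stochastic form of EP with the same guarantee for a machine that has one-bit couplings, one-bit hidden fields and one-bit phase detectors. It stores no auxiliary real-valued weights and works at any fixed noise temperature. With width polynomial in the number $N$ of examples, both machines approach the Bayes risk on every bounded regression problem with suitably normalized inputs. For targets in the arcsine-kernel class the excess risk is $O(N^{-1/2})$, a rate that no algorithm can improve uniformly in the input dimension. The results are theoretical, and the widths they require are large.
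\end{abstract}

\section{Introduction}

Equilibrium Propagation (EP) trains a physical system by comparing its steady states under small changes to its energy~\cite{scellier,laborieux}. Networks of coupled oscillators suit this method because their phases descend an energy~\cite{oim,wang,rageau}. Gower~\cite{gower,gower2} mapped a layered network onto an Oscillator Ising Machine (OIM) and reached about 97\% on MNIST in simulation. On an MNIST subset, accuracy held with 10-bit parameters and 4-bit phase measurements, and dropped at 8 and 2 bits respectively.

Existing theory does not show that such training succeeds. Gradient identities~\cite{scellier,laborieux,ahmadi} describe one update near one equilibrium. The closest convergence results concern resistor networks. Contrastive learning with clamped outputs converges globally in linear~\cite{huijzer} and nonlinear~\cite{waarde} networks without hidden nodes. With hidden nodes, \cite{waarde} obtains subsequential convergence to a stationary point for one training pair, and global optimality if that point is interior. EP itself converges locally in linear circuits under small nudging~\cite{mcginnis}. All of these systems have a unique equilibrium. An OIM has several, and the reported simulations return to a fixed reference state before each example~\cite{gower}.

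We give an end-to-end guarantee for OIMs. To our knowledge it is the first global convergence and generalization theorem for EP in a multistable nonlinear network with hidden units. Theorem~\ref{thm:analog} treats the update rule of~\cite{gower}, with all parameters trained. Theorem~\ref{thm:bit} lowers the coupling, field and measurement precision to one bit, in exchange for width. The main step is to show that the random couplings themselves create a restoring force on the outputs. This force brings all stable states to nearly the same output, and it turns a finite symmetric nudge into a least-squares step.

Several ingredients are known. The comparison with a linear model follows work on random features and lazy training~\cite{rahimi,jacot,chizat}, and the least-squares inequality is that of~\cite{cesa}. Contrastive learning under weak feedback was studied in~\cite{xie}. We take stochastic binary synapses from~\cite{amit,senn} and dithering from~\cite{schuchman}. Binary EP has been demonstrated empirically with real-valued auxiliary variables~\cite{laydevant}.

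\section{Oscillator Ising Machine Dynamics}

We use the architecture of~\cite{gower}, with $m$ hidden phases $\phi_j$ and $K$ output phases $\psi_k$. The outputs are $y_k=\cos\psi_k$. For a target $\hat y$ and a nudging factor $\beta'$, the total energy is
\begin{align}
F={}&-\sum_j h_j\cos\phi_j-\sum_{j,k}w_{jk}\cos(\phi_j-\psi_k)\nonumber\\
&-\sum_k b'_k\cos\psi_k+\frac{\beta'}{2}\|y-\hat y\|^2. \label{eq:F}
\end{align}
The input enters through the fields $h_j$. The last term is realized by an output field $\beta'\hat y_k$ and a second-harmonic field $-\beta'/2$. We write $W=(w_{jk})$, and denote the complex field on hidden oscillator $j$ by
\[
z_j=h_j+\sum_k w_{jk}e^{i\psi_k}.
\]

Without noise the phases follow the gradient flow of $F$. A state is \emph{stable} if $\nabla F=0$ and $\nabla^2F\succeq0$. Since $F$ is analytic, the flow converges to such a state from almost every starting point~\cite{absil,lee}. We assume that each noiseless run returns some stable state. An adversary may choose which one.

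With white phase noise at temperature $T>0$, the stationary density is proportional to $e^{-F/T}$. A \emph{well} is a region in which the signs of all $\sin\psi_k$ are fixed. We assume that each noisy run returns a sample from the stationary law conditioned on some well, so no mixing between wells is needed. The wells may be chosen in any way before an example is run. Given these choices, the runs are independent.

\section{Equilibrium Propagation}

For each example, EP performs a free run with $\beta'=0$ and two nudged runs with $\beta'=\pm\beta$. We mark their results by the superscripts $\mathrm f$ and $\pm$. The free run does not see the label. A parameter $\theta$ with learning rate $\gamma$ changes by~\cite{laborieux}
\begin{equation}
\Delta\theta=-\frac{\gamma}{2\beta}\big(\partial_\theta F^+-\partial_\theta F^-\big). \label{eq:ep}
\end{equation}

The examples $(x_t,v_t)$, $t=1,\dots,N$, are i.i.d. They have $x_t\in\R^{n_x}$, $\|x_t\|=1$, and labels $v_t\in\R^K$, $\|v_t\|\le1$. They are presented one at a time with targets $\hat y_t=\rho v_t$, where $\rho>0$ is an amplitude. The prediction is $\Pi(y^{\rm f}/\rho)$, where $\Pi$ projects onto the unit ball. We bound
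\[
\bar\risk=\frac1N\sum_{t=1}^N\E\,\|\Pi(y_t^{\rm f}/\rho)-v_t\|^2\le4 .
\]
Here $y^{\rm f}_t$ is read before update $t$. Thus $\bar\risk$ is the expected test error of the machine stopped at a uniformly random step.

For a function $f$ let $\risk(f)=\E\|f(x)-v\|^2$. Its minimum $\risk^*$ is the Bayes risk. Let $\mathcal H$ consist of the functions
\[
f(x)=\E_{a\sim\mathcal N(0,I)}\big[\alpha(a)\sgn(a\cdot x)\big],
\]
and let $\|f\|_{\mathcal H}^2<\infty$ be the least value of $\E\|\alpha(a)\|^2$ over such representations. This is the Hilbert space of the kernel $\frac2\pi\arcsin(x\cdot x')$.

Training has a normalized step size $\eta\in(0,\frac12]$ and a total time $\tau=\eta N\ge1$. Our benchmark is
\begin{equation}
\mathcal E=\inf_{f\in\mathcal H}\frac{\risk(f)+\|f\|_{\mathcal H}^2(1/\tau+1/m)}{1-\eta}. \label{eq:bench}
\end{equation}

Throughout, $L=\log m$. The positive constants $C$, $c$, $c_0$, $c_1$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $K$, and on $T$ for the noisy machine. They do not depend on $n_x$ or on the data. We assume $m\ge C$.

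\section{Implementation on Oscillator Ising Machines}

Both machines begin with independent $a_j\sim\mathcal N(0,I)$. Let $s(x)\in\{\pm1\}^m$ have entries $s_j(x)=\sgn(a_j\cdot x)$, always computed from these initial vectors.

\subsection{The analog machine}

This is the noiseless machine of~\cite{gower}, with $h_j=a_j\cdot x+b_j$. The biases $b_j,b'_k$ start at zero, and the couplings start as independent $\mathcal N(0,\sigma^2)$ variables with
\[
m^{-1/2}\le\sigma\le m^{-1/4}.
\]
This range includes the He scale $\sigma^2=2/m$. Put $A=1+Kσ^2$ and $R_0=1-K\sigma^2$, and define the \emph{stiffness} $\mu=M(R_0)$, where
\begin{equation}
M(R)=\frac{m\sigma^2}{\sqrt\pi}\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{A-R\cos\theta}}. \label{eq:M}
\end{equation}
For $R=R_0$, substituting $q=\sin(\theta/2)$ turns the integral into $\sqrt2\int_0^1(K\sigma^2+R_0q^2)^{-1/2}dq+O(1)$. Hence
\begin{equation}
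\mu=m\sigma^2\Big(\sqrt{2/\pi}\,\log\tfrac1\sigma+O(1)\Big)\asymp m\sigma^2L. \label{eq:mu}
\end{equation}

We take $\beta=\lambda\mu$ for any $\lambda\in(0,\frac12]$. All parameters follow \eqref{eq:ep}. In particular,
\[
\Delta w_{jk}=\frac\gamma{2\beta}\big[\cos(\phi_j^+-\psi_k^+)-\cos(\phi_j^--\psi_k^-)\big],
\]
and we set $\gamma=\eta(1-\lambda^2)\mu^2/m$ for the couplings. The rates for $a_j,b_j,b'_k$ may be any numbers in $[0,10\gamma]$, which includes the ratios used in~\cite{gower}.

\subsection{The one-bit machine}

This machine runs at a fixed temperature $T>0$. Its fields are $h_j=s_j(x)$ and $b'_k=0$, and the $a_j$ are not trained. Its couplings take the values $\pm\sigma$, with $\sigma=m^{-1/3}$, and start as independent fair signs. For class labels $v_k=\pm K^{-1/2}$, the nudging fields are also two-valued.

A phase detector across a coupling returns the bit
\[
B_{jk}=\sgn\cos(\phi_j-\psi_k+\theta),
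\]
where the offset $\theta$ is drawn afresh with density $\frac12\cos\theta$ on $[-\frac\pi2,\frac\pi2]$. For a phase difference $u\in[0,\pi]$, the bit is positive when $\theta<\frac\pi2-u$, which has probability $(1+\cos u)/2$. By symmetry,
\begin{equation}
\E[B_{jk}\mid\phi,\psi]=\cos(\phi_j-\psi_k). \label{eq:dither}
\end{equation}

For each example, every coupling independently does one of three things:
\begin{enumerate}
\item with probability $p$, it is overwritten by $\sigma B_{jk}^+$;
\item with probability $p$, it is overwritten by $-\sigma B_{jk}^-$;
\item otherwise, it is left unchanged.
\end{enumerate}
By \eqref{eq:dither}, the mean change is the EP update plus a weight decay $-2pw_{jk}$. The coupling bits are the only trained memory.

Let $g(r)=T\log I_0(r/T)$, with $I_0$ the modified Bessel function, and set
\begin{gather*}
\kappa=g'(1),\qquad \mu=m\sigma^2\big(g'(1)-g''(1)\big),\\
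\beta=\frac\mu2,\qquad p=\frac{3\eta\mu}{4\kappa^2m\sigma}.
\end{gather*}
The product formula $I_0(r)=\prod_n(1+r^2/j_n^2)$, over the positive zeros $j_n$ of $J_0$, shows that $g'(r)/r$ is positive with negative derivative. So $\kappa>0$, $\mu\asymp m^{1/3}$ and $p\asymp\eta\sigma$. An update reads $2pKm=O(m^{2/3})$ bits on average, fewer than one per oscillator.

\section{Results}

\subsection{Learning guarantees}

\begin{theorem}\label{thm:analog}
Let $\rho\le c/\sqrt\tau$. For any choice of stable states, the analog machine satisfies
\[
\bar\risk\le\mathcal E+C\Big(\frac{\tau\delta_1}{\rho}+\frac{\rho^2\tau^{5/2}}{L}+\frac N{\sqrt m}\Big),
\]
where
\[
\delta_1=\frac1{\sigma\sqrt{mL}}+\frac1{\lambda\sqrt{m\sigma}}+\frac{\tau\sigma L^{3/2}}{\lambda^2}.
\]
\end{theorem}

For $\sigma^2=2/m$ and any fixed $\beta>0$ we have $\lambda\asymp1/L$. With $N,\eta,\rho$ fixed, all three error terms then vanish as $m\to\infty$. Larger initial couplings make them vanish polynomially.

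\begin{theorem}\label{thm:bit}
Let $T>0$ and $\rho\le c/\sqrt\tau$. For any choice of wells, the one-bit machine satisfies
\[
\bar\risk\le\mathcal E+C\Big(\frac{\tau^2\sqrt L}{\rho\,m^{1/6}}+\frac Nm\Big).
\]
\end{theorem}

The prediction can also be read through one-bit detectors. By \eqref{eq:dither}, averaging $n$ bits that compare each output with the reference oscillator adds at most $4\sqrt{K/n}/\rho$ to the risk.

\begin{corollary}\label{cor}
Let $N\ge C$, $\eta=N^{-1/2}$ and $m\ge N^{11}$. For the analog machine take $\sigma=m^{-1/4}$, $\lambda=\frac12$ and $\rho=c/N$. For the one-bit machine take $\rho=cN^{-1/4}$.
\begin{enumerate}
\item[(i)] For every $f\in\mathcal H$, both machines satisfy
\[
\bar\risk\le\risk(f)+C(1+\|f\|_{\mathcal H}^2)/\sqrt N.
\]
\item[(ii)] If the last coordinate of $x$ is almost surely positive, then $\bar\risk\to\risk^*$ as $N\to\infty$.
\item[(iii)] If $n_x\ge\lceil4\sqrt N\rceil$, every learning algorithm has expected excess risk at least $1/(20\sqrt N)$ on some distribution whose Bayes predictor has $\|f\|_{\mathcal H}\le1$.
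\end{enumerate}
\end{corollary}

Any data meet the condition in (ii) after the map $x\mapsto(x,1)/\|(x,1)\|$. Applied to the empirical distribution of a finite, consistently labelled data set, (ii) shows that the training error tends to zero.

The proofs use the following standard bounds, each failing with probability at most $2e^{-u}$. A sum of $m$ independent variables with $\E|X|^n\le\frac12n!Va^{n-2}$ for all $n\ge2$ deviates from its mean by at most $\sqrt{2mVu}+au$ (Bernstein~\cite{blm}). A martingale with increments bounded by $a$ and total conditional variance at most $V$ is $O(\sqrt{Vu}+au)$ (Freedman~\cite{freedman}).

\subsection{Reduction to least squares}

Given vectors $e_1,\dots,e_N\in\R^K$, define
\begin{equation}
U_t=\eta\sum_{i<t}s(x_i)e_i^\top,\qquad u_t=\frac1mU_t^\top s(x_t). \label{eq:U}
\end{equation}

\begin{lemma}\label{lem:track}
Suppose that, outside an event of probability $\epsilon$, there are vectors $e_t$ such that for every $t$ with $\|u_t\|\le2\rho\sqrt\tau$,
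\begin{equation}
\|y_t^{\rm f}-u_t\|\le\delta,\qquad\|e_t-(\hat y_t-u_t)\|\le\delta. \label{eq:hyp}
\end{equation}
Then $\bar\risk\le\mathcal E+8\tau\delta/\rho+4\epsilon$.
\end{lemma}

\begin{proof}
We may assume $\tau\delta\le\rho$, since $\bar\risk\le4$. For $m\times K$ matrices put $\|U\|^2=\operatorname{tr}(U^\top U)/m$. For every sign vector $s$ we have $\|se^\top\|=\|e\|$ and $\|U^\top s/m\|\le\|U\|$.

Let $\tilde U_t,\tilde u_t$ be defined by \eqref{eq:U} with the exact residuals $\tilde e_t=\hat y_t-\tilde u_t$. For any matrix $V$, put $q_t=\hat y_t-V^\top s(x_t)/m$. Then
\begin{align*}
\|\tilde U_{t+1}-V\|^2-\|\tilde U_t-V\|^2
&=2\eta(q_t-\tilde e_t)\cdot\tilde e_t+\eta^2\|\tilde e_t\|^2\\
&\le\eta\|q_t\|^2-\eta(1-\eta)\|\tilde e_t\|^2.
\end{align*}
Summing with $V=0$ gives $\|\tilde U_t\|\le\rho\sqrt\tau$. Next let $V$ have rows $\rho\alpha(a_j)$, where $\alpha$ is an optimal representation of $f$. Then $\E\|V\|^2=\rho^2\|f\|_{\mathcal H}^2$ and $\E\|q_t\|^2\le\rho^2(\risk(f)+\|f\|^2_{\mathcal H}/m)$. Summing again gives
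\begin{equation}
\frac1N\sum_t\E\|\tilde u_t/\rho-v_t\|^2\le\mathcal E. \label{eq:lms}
\end{equation}

On the good event we claim that $\|U_t-\tilde U_t\|\le(t-1)\eta\delta$. If this holds at $t$, then $\|u_t\|\le\rho\sqrt\tau+\tau\delta\le2\rho\sqrt\tau$, so \eqref{eq:hyp} applies. With $s=s(x_t)$,
\[
U_{t+1}-\tilde U_{t+1}=(I-\eta ss^\top/m)(U_t-\tilde U_t)+\eta s\,d_t^\top,
\]
where $\|d_t\|\le\delta$. The matrix in parentheses is a contraction, which proves the claim by induction. Hence $\|y_t^{\rm f}-\tilde u_t\|\le2\tau\delta$. The map $y\mapsto\|\Pi(y)-v\|^2$ is $4$-Lipschitz, at most $4$, and at most $\|y-v\|^2$. The result follows from \eqref{eq:lms}.
\end{proof}

\subsection{Stable states of the analog machine}

Fix an input $x$ and write $s=s(x)$. A superscript $0$ denotes initial parameters, so the $h_j^0$ are independent standard normals and $s_j=\sgn h_j^0$. For $\|y\|\le\frac23$ define
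\[
\nu(y)=\Big(\frac{M(R_0+2\sigma^2\|y\|^2)}{\mu}-1\Big)y.
\]
For $\frac12\le R\le A-\sigma^2$, differentiating \eqref{eq:M} gives
\begin{equation}
|M'(R)|\le\frac{Cm\sigma^2}{A-R}\le Cm. \label{eq:Mp}
\end{equation}
With \eqref{eq:mu}, this yields
\begin{equation}
\|\nu(y)\|\le C\|y\|^3/L,\qquad\|D\nu(y)\|\le C\|y\|^2/L. \label{eq:nu}
\end{equation}

\begin{lemma}\label{lem:stable}
Fix $0\le d\le\sigma/\sqrt L$. With probability at least $1-C/\sqrt m$ over the initialization, we have $\|(W^0)^\top s\|\le C\sigma\sqrt{mL}$ and the following holds. Let the parameters satisfy
\[
|h_j-h_j^0|\le d,\quad|w_{jk}-w_{jk}^0|\le d,\quad|b'_k|\le d,
\]
and let $\beta'=\lambda'\mu$ with $|\lambda'|\le\frac12$. Put $u=W^\top s/\mu$. Then every stable state has
\begin{equation}
\sum_j|e^{i\phi_j}-s_j|\le Cm\sigma L. \label{eq:tilt}
\end{equation}
If also $\|u\|,\|\hat y\|\le c_0$, then $\|y\|\le\frac12$ and
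\begin{equation}
(1+\lambda')y+\nu(y)=u+\lambda'\hat y+O(\zeta), \label{eq:response}
\end{equation}
where $\zeta=(m\sigma)^{-1/2}+\sigma^2+d\sqrt L/\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1: stability conditions.} The first and second derivatives of $F$ in $\phi_j$ are $-\Im(z_je^{-i\phi_j})$ and $\Re(z_je^{-i\phi_j})$. So a stable state has $z_j=|z_j|e^{i\phi_j}$.

If $z=|z|n$ and $z'=|z'|n'\ne0$ with $|n|=|n'|=1$, the triangle inequality gives
\begin{equation}
|n-n'|\le2\min\big(1,|z-z'|/|z'|\big). \label{eq:unit}
\end{equation}
Put $\omega_j=\sum_k|w^0_{jk}|+(K+1)\sigma$ and $\chi_j=\min(1,\omega_j/|h_j^0|)$. Both $|z_j-h_j^0|$ and $|w_{jk}|$ are at most $\omega_j$. Therefore
\begin{equation}
|e^{i\phi_j}-s_j|\le2\chi_j,\quad|\cos\phi_j-s_j|\le2\chi_j^2, \label{eq:chi}
\end{equation}
where we used $|\cos\phi_j-s_j|=\frac12|e^{i\phi_j}-s_j|^2$.

Stationarity in $\psi_k$ says that
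\begin{equation}
\sum_jw_{jk}e^{i\phi_j}+b'_k-\beta'(y_k-\hat y_k)=\Lambda_ke^{i\psi_k} \label{eq:out}
\end{equation}
for a real $\Lambda_k$. The Hessian has diagonal entries $|z_j|$ and $\Lambda_k+\beta'(1-y_k^2)$. Its $(\phi_j,\psi_k)$ entry is $-w_{jk}\cos(\phi_j-\psi_k)$, and its hidden block is diagonal. For any set $\mathcal J$ on which $z_j\ne0$, a Schur complement gives
\begin{equation}
\Lambda_k+\beta'(1-y_k^2)\ge Q_k:=\sum_{j\in\mathcal J}\frac{w_{jk}^2\cos^2(\phi_j-\psi_k)}{|z_j|}. \label{eq:schur}
\end{equation}

\emph{Step 2: the good event.} Each of the following holds with probability at least $1-C/\sqrt m$.

(a) $\max_j\omega_j\le C\sigma\sqrt L$ and $\|(W^0)^\top s\|\le C\sigma\sqrt{mL}$. These are Gaussian tail bounds.

(b) $\sum_j\chi_j\le Cm\sigma L$ and $\sum_j\omega_j\chi_j^2\le Cm\sigma^2$. Integrating over $h_j^0$ gives $\E[\chi_j\mid W^0]\le C\omega_jL$ and $\E[\chi_j^2\mid W^0]\le2\omega_j$. So the means have the stated orders, and the variances are $O(m\sigma)$ and $O(m\sigma^3)$. Chebyshev's inequality bounds the failure probability by $C/(m\sigma)$.

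(c) With $\mathcal J=\{j:|h_j^0|\ge\sigma^{0.9}\}$, for every $k$,
\[
\sum_{j\in\mathcal J}\frac{(|w_{jk}^0|-\sigma/\sqrt L)_+^2}{|h_j^0|}\ge0.85\,\mu.
\]
Indeed $\E[\mathbf 1_{j\in\mathcal J}/|h_j^0|]=0.9\sqrt{2/\pi}\log\frac1\sigma+O(1)$, so the sum has mean $(0.9+o(1))\mu$ by \eqref{eq:mu}. Its variance is $O(m\sigma^{3.1})$, and Chebyshev's inequality applies.

For the last two events, choose a grid of $O(m^K)$ points $\psi'$ that comes within $1/m$ of every $\psi$ in each coordinate. Let $z_j^0(\psi')$ be the field under the initial parameters, and let $n_j(\psi')=z_j^0(\psi')/|z_j^0(\psi')|$.

(d) With $D=(K+1)d+1/m$, at every grid point,
\[
\sum_j\min\big(1,D/|z_j^0(\psi')|\big)\le CmDL.
\]
The terms are independent and lie in $[0,1]$. Their means are $O(DL)$, because $\Re z_j^0$ is normal with variance at least $1$. As $mD\ge1$, a Chernoff bound gives failure probability at most $m^{-K-1}$ per point.

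(e) At every grid point, each of the sums
\[
\Theta_k(\psi')=\sum_jw_{jk}^0\Im\big[(n_j(\psi')-s_j)e^{-i\psi'_k}\big]
\]
is within $C(\sqrt{m\sigma^3L}+\sigma L)$ of its mean. By \eqref{eq:unit}, a term is at most $2\omega_j\chi_j$ in size. Its $n$th absolute moment, for $n\ge2$, is therefore at most $2^{n+1}\E\omega_j^{n+1}\le n!(C\sigma)^{n+1}$. Apply Bernstein's inequality and a union bound.

Assume (a)--(e) from now on. Then \eqref{eq:tilt} follows from \eqref{eq:chi} and (b).

\emph{Step 3: no stable output saturates.} Multiply \eqref{eq:schur} by $y_k^2$, and use the real part of \eqref{eq:out} to eliminate $\Lambda_ky_k$. This gives
\begin{equation}
y_k^2Q_k+\beta'y_k^4\le\Big|\sum_jw_{jk}\cos\phi_j+b'_k+\beta'\hat y_k\Big|. \label{eq:quartic}
\end{equation}
By \eqref{eq:chi} and (b), $\sum_jw_{jk}\cos\phi_j=\mu u_k+O(m\sigma^2)$, and $m\sigma^2=o(\mu)$.

On $\mathcal J$, (a) gives $\omega_j/|h_j^0|\le C\sigma^{0.1}\sqrt L=o(1)$. Hence $|z_j|=(1+o(1))|h_j^0|$ and $\cos^2(\phi_j-\psi_k)=y_k^2+o(1)$, uniformly on $\mathcal J$. By (c), $Q_k\ge0.8\mu(y_k^2-o(1))$. Since $\beta'\ge-\mu/2$, \eqref{eq:quartic} becomes
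\[
0.3\,y_k^4\le|u_k|+|\hat y_k|+o(1).
\]
For small $c_0$ and large $m$, this forces $\|y\|\le\frac12$.

\emph{Step 4: the mean restoring force.} For fixed $\psi$, write
\[
1+\sigma^2\sum_ke^{2i\psi_k}=Re^{i\vartheta}.
\]
Then $z_j^0(\psi)$ is a planar Gaussian with $\E|z_j^0|^2=A$ and $\E(z_j^0)^2=Re^{i\vartheta}$. Its covariance thus has eigenvalues $(A\pm R)/2$. Polar coordinates give
\[
\E|z_j^0(\psi)|=G(R):=\frac1{2\sqrt\pi}\int_0^\pi\sqrt{A-R\cos\theta}\,d\theta,
\]
and $M=-4m\sigma^2G'$. We also have
\begin{align*}
\partial_{\psi_k}|z_j^0|&=w_{jk}^0\Im(n_je^{-i\psi_k}),\\
\partial_{\psi_k}R&=-2\sigma^2\sin(2\psi_k-\vartheta).
\end{align*}
The first derivative is bounded by $|w^0_{jk}|$, so we may differentiate under the expectation. Since $\E[w_{jk}^0s_j]=0$, for $\|y\|\le\frac23$ we get
\[
\E\Theta_k(\psi)=m\,\partial_{\psi_k}G(R)=\tfrac12M(R)\sin(2\psi_k-\vartheta).
\]
In this range $\vartheta=O(\sigma^2)$ and $R=R_0+2\sigma^2\|y\|^2+O(\sigma^4)$, so $A-R\ge\sigma^2$. By \eqref{eq:Mp},
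\begin{equation}
\E\Theta_k(\psi)=\mu\big(y_k+\nu_k(y)\big)\sin\psi_k+O(\mu\sigma^2). \label{eq:mean}
\end{equation}

\emph{Step 5: force balance.} Multiply \eqref{eq:out} by $e^{-i\psi_k}$ and take imaginary parts:
\begin{multline}
\sum_jw_{jk}\Im\big[(e^{i\phi_j}-s_j)e^{-i\psi_k}\big]\\
=\big(\mu u_k+b'_k-\beta'(y_k-\hat y_k)\big)\sin\psi_k. \label{eq:balance}
\end{multline}
Let $\psi'$ be a grid point within $1/m$ of $\psi$. By (a), $|z_j-z_j^0(\psi')|\le D$. Three replacements turn the left side of \eqref{eq:balance} into $\Theta_k(\psi')$:
\begin{itemize}
\item $w_{jk}$ by $w_{jk}^0$, at cost $O(dm\sigma L)$, by \eqref{eq:tilt};
\item $e^{i\phi_j}$ by $n_j(\psi')$, at cost $O(\sigma mDL^{3/2})$, by \eqref{eq:unit}, (a) and (d);
\item $\psi_k$ by $\psi'_k$, at cost $O(\sigma\sqrt L)$, by (a).
\end{itemize}
By \eqref{eq:mu} and $m\sigma\ge\sqrt m$, these costs, the deviation in (e) and $|b'_k|$ are all $O(\mu\zeta)$. Now apply \eqref{eq:mean} at $\psi'$. Moving its main term back to $\psi$ costs $O(\mu/m)=O(\mu\sigma^2)$. Finally divide \eqref{eq:balance} by $\mu\sin\psi_k$, where $|\sin\psi_k|\ge\sqrt3/2$ by Step 3. This gives \eqref{eq:response}.
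\end{proof}

\subsection{Training the analog machine}

\begin{proof}[Proof of Theorem~\ref{thm:analog}]
We may assume $\tau\delta_1\le c_1\rho$ for a small $c_1$, since otherwise the bound is trivial.

In one step, a coupling changes by at most $\gamma/\beta$, an output bias by at most $10\gamma/\beta$, and the field $h_j$ for any unit input by at most $20\gamma/\beta$. So throughout training the parameters obey the hypothesis of Lemma~\ref{lem:stable} with the deterministic value
\[
d=20N\gamma/\beta\le C\tau\sigma^2L/\lambda.
\]
Indeed $d\sqrt L/\sigma\le C\delta_1\le1$. Also $\zeta\le C\lambda\delta_1$. Apply that lemma to each $x_t$, with total failure probability at most $CN/\sqrt m$.

Define
\[
e_t=\frac{1-\lambda^2}{2\lambda}(y_t^+-y_t^-).
\]
We have $|\cos(\phi_j-\psi_k)-s_jy_k|\le|e^{i\phi_j}-s_j|$. By \eqref{eq:tilt} and the choice of $\gamma$, update $t$ adds $(\eta\mu/m)s(x_t)e_t^\top$ to $W$, plus a matrix whose columns have $\ell^1$ norm $O(m\sigma L\gamma/\beta)$. If $W_t$ denotes the couplings before update $t$, it follows that
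\begin{align}
u:=\frac{W_t^\top s(x_t)}\mu&=u_t+O\Big(\frac1{\sigma\sqrt{mL}}+\frac{\tau\sigma L}\lambda\Big)\nonumber\\
&=u_t+O(\delta_1). \label{eq:uu}
\end{align}

Put $r=\rho\sqrt\tau$ and suppose $\|u_t\|\le2r$. Then $\|u\|\le3r\le c_0$, so \eqref{eq:response} holds for all three runs. By \eqref{eq:nu} all three outputs are $O(r)$, and
\[
y^{\rm f}=u+O(\zeta+r^3/L).
\]
Let $\Delta=y^+-y^-$. Subtracting and adding the two nudged equations gives
\begin{align*}
\Delta+\lambda(y^++y^--2\hat y)&=O(\zeta+r^2\|\Delta\|/L),\\
y^++y^-+\lambda\Delta&=2u+O(\zeta+r^3/L).
\end{align*}
Eliminating $y^++y^-$,
\[
(1-\lambda^2)\Delta=2\lambda(\hat y-u)+O\Big(\zeta+\frac{\lambda r^3+r^2\|\Delta\|}L\Big).
\]
For large $m$ this implies $\|\Delta\|\le C\lambda r$. Hence
\[
e_t=\hat y_t-u+O(\zeta/\lambda+r^3/L).
\]
Together with \eqref{eq:uu}, this proves \eqref{eq:hyp} with $\delta=C(\delta_1+r^3/L)$. Lemma~\ref{lem:track} completes the proof.
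\end{proof}

\subsection{Training the one-bit machine}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
We may assume $\tau^2\sqrt L\,m^{-1/6}\le c_1\rho$. In particular $Np\le C\tau\sigma\le1$. Condition on the examples and on the vectors $a_j$.

\emph{Step 1: the columns of $W$ stay nearly orthogonal.} The diagonal entries of $W^\top W$ always equal $m\sigma^2$. Initially the others are $O(\sigma^2\sqrt{mL})=O(m\sigma^3)$, by Hoeffding's inequality. The total number of overwrites is binomial with mean $O(\tau\sigma m)$, and each changes an entry by at most $2\sigma^2$. A Chernoff bound shows that, except with probability $C/m$,
\begin{equation}
W_t^\top W_t=m\sigma^2\big(I+O(\tau\sigma)\big)\quad\text{for all }t. \label{eq:gram}
\end{equation}

\emph{Step 2: the noisy outputs concentrate.} Integrating out the hidden phases leaves a density for $\psi$ proportional to $e^{-\Phi/T}$, where
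\[
\Phi=-\sum_jg(|z_j|)+\frac{\beta'}2\|y-\hat y\|^2.
\]
Write $z_j=s_j+X_j+iY_j$, with $X=W\cos\psi$ and $Y=W\sin\psi$. Both $X_j$ and $Y_j$ are $O(\sigma)$, so
\[
g(|z_j|)=g(1)+\kappa s_jX_j+\tfrac12g''(1)X_j^2+\tfrac12\kappa Y_j^2+O(\sigma^3).
\]
Under \eqref{eq:gram}, $\|X\|^2=m\sigma^2\|y\|^2+O(\tau)$ and $\|Y\|^2=m\sigma^2(K-\|y\|^2)+O(\tau)$, because $m\sigma^3=1$. Put $u=\kappa W^\top s/\mu$ and $\lambda'=\beta'/\mu\in\{0,\pm\frac12\}$. Completing the square gives, uniformly in $\psi$,
\begin{gather*}
\Phi=\text{const}+\frac{\mu(1+\lambda')}2\|y-y_*\|^2+O(\tau),\\
y_*=\frac{u+\lambda'\hat y}{1+\lambda'}.
\end{gather*}

Suppose $\|y_*\|\le\frac12$. The map $\psi\mapsto y$ sends each well bijectively onto $(-1,1)^K$ with Jacobian at most $1$. So the part of the well where $\|y-y_*\|\le\mu^{-1/2}$ has volume at least $c\mu^{-K/2}$. Bounding the normalizing constant below by this part,
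\[
\Pr(\|y-y_*\|>\ell)\le C\mu^{K/2}\exp\Big(\frac{C\tau-\mu\ell^2/4}T\Big).
\]
For $\ell=C\sqrt{\tau+L}\,m^{-1/6}$ this is at most $1/m$.

Let $e_t=\frac34(y_t^+-y_t^-)$. The two nudged centres satisfy $\frac34(y_*^+-y_*^-)=\hat y-u$. Thus, outside an event of probability $CN/m$, every step with $\|u\|,\|\hat y\|\le\frac16$ has
\begin{equation}
y_t^{\rm f}=u+O(\ell),\qquad e_t=\hat y_t-u+O(\ell). \label{eq:bitresp}
\end{equation}

\emph{Step 3: the bits accumulate the updates.} Given $\psi$, the hidden phases are independent, with
\[
\E[e^{i\phi_j}\mid\psi]=g'(|z_j|)z_j/|z_j|=\kappa s_j+O(\sigma).
\]
Condition on the past and on the two nudged output states at step $i$. By \eqref{eq:dither} and the choice of $p$,
\[
w_{jk}^{(i+1)}=(1-2p)w_{jk}^{(i)}+\frac{\eta\mu}{\kappa m}s_j(x_i)e_{ik}+O(p\sigma^2)+\xi_{ijk}.
\]
For fixed $k$, the $\xi_{ijk}$ are conditionally centred and independent over $j$. They are bounded by $2\sigma$ and have variance at most $8p\sigma^2$.

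Unroll this recursion up to step $t$, multiply by $\kappa s_j(x_t)/\mu$, and sum over $j$. The result is the value of $u_k$ at step $t$, and it has four parts.
\begin{itemize}
\item The initial couplings contribute $O(\sigma\sqrt{mL}/\mu)$, by Hoeffding's inequality.
\item The $\xi_{ijk}$, ordered by $i$ and then by $j$, form a martingale with total conditional variance $O(Nmp\sigma^2)=O(m\sigma^2)$ before division by $\mu$. By Freedman's inequality they also contribute $O(\sigma\sqrt{mL}/\mu)$.
\item The $O(p\sigma^2)$ terms contribute $O(Np)=O(\tau\sigma)$.
\item The terms with $e_i$ give $u_t$, apart from discount factors $(1-2p)^{t-1-i}$. These lie within $2Np$ of $1$, and the $e_i$ are bounded. Dropping the factors costs $O(\tau^2\sigma)$.
\end{itemize}
The probabilistic bounds fail with probability $O(1/m)$ for each $t$. Outside an event of probability $CN/m$, every step therefore has
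\[
u=u_t+O\big(\sqrt L\,m^{-1/6}+\tau^2m^{-1/3}\big).
\]

Our initial assumption gives $\tau m^{-1/6}\le1$. So this error and $\ell$ are both $O(\tau\sqrt L\,m^{-1/6})$. If $\|u_t\|\le2\rho\sqrt\tau$, then $\|u\|\le3\rho\sqrt\tau\le\frac16$ and \eqref{eq:bitresp} applies. This proves \eqref{eq:hyp} with $\delta=C\tau\sqrt L\,m^{-1/6}$, and Lemma~\ref{lem:track} finishes the proof.
\end{proof}

\subsection{Consistency and optimality}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Here $\tau=\sqrt N$. The error terms in Theorem~\ref{thm:analog} are
\[
O\big(N^2m^{-1/4}L^{3/2}+N^{-3/4}+Nm^{-1/2}\big),
\]
and those in Theorem~\ref{thm:bit} are $O(N^{5/4}m^{-1/6}\sqrt L+N/m)$. For $m\ge N^{11}$ all are $O(N^{-1/2})$. We may assume $\risk(f)\le4$, and then \eqref{eq:bench} gives the claim.

(ii) By (i), it suffices to show that $\mathcal H$ is dense in $L^2$ of the input law $P$. We follow Cybenko's argument~\cite{cybenko}, one output coordinate at a time. Let $f$ be orthogonal to $\mathcal H$. Then $\int f(x)\sgn(a\cdot x)\,dP=0$ for almost every $a$. Write $x$ as a positive multiple of $(x',1)$, and $a=(a',a'')$. For almost every $a'$, the image of the signed measure $f\,dP$ under $x\mapsto a'\cdot x'$ annihilates $\sgn(\,\cdot+a'')$ for almost every $a''$. That image is therefore zero. Hence the Fourier transform of $f\,dP$ in $x'$ vanishes almost everywhere, and by continuity everywhere. So $f=0$.

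(iii) This is Assouad's method~\cite{tsybakov}, applied to one output coordinate. Let $n=\lceil4\sqrt N\rceil$, and let $x$ be uniform on orthonormal vectors $x^1,\dots,x^n$. At $x^i$ let the label be $\pm1$ with mean $\varepsilon_i/\sqrt n$, for independent fair signs $\varepsilon_i$. The Bayes predictor is represented by $\alpha(a)=n^{-1/2}\sum_i\varepsilon_i\sgn(a\cdot x^i)$, which has $\E\alpha^2=1$.

Flipping one $\varepsilon_i$ changes the law of the sample by relative entropy at most $4N/n^2\le\frac14$. By Pinsker's inequality, any algorithm misjudges that sign with probability at least $\frac14$. Each wrong sign adds at least $1/n^2$ to the risk. The average excess risk is thus at least $1/(4n)\ge1/(20\sqrt N)$.
\end{proof}

\section{Discussion}

Multistability, finite nudging, thermal noise and one-bit precision do not prevent a wide OIM from learning. The reason is the stiffness $\mu$. Hidden oscillators tilt in response to the outputs, and this feedback pulls each output toward $y_k=0$. The couplings store a signal that competes linearly with this pull, in every well alike. In the analog machine this makes a consistent reference state unnecessary. In the one-bit machine $\mu$ grows with the width while $T$ stays fixed, which suppresses output noise even though each coupling is far weaker than $T$.

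The analysis also suggests how to choose the nudge. Its natural scale is $\mu$, and $\beta=\mu/2$ is admissible. To leading order, the finite nudge only multiplies the update by $1/(1-\lambda^2)$. The amplitude $\rho$ keeps the outputs away from saturation. Some such precaution is needed, since a state with all phases in $\{0,\pi\}$ is stationary for every $\beta'$ and can produce a zero update despite a wrong output.

The theorems have clear limits. The width $N^{11}$ and the constants are not optimized and lie far beyond present chips, so we make no claim about accuracy at the sizes simulated in~\cite{gower}. We assume that each run reaches equilibrium, and we do not bound the time this takes. In the regime studied, learning is carried by the hidden-to-output couplings. The input weights move very little in the analog machine, and in the one-bit machine they are fixed real vectors used to compute the binary fields. Guarantees for feature learning, for deeper machines and for finite relaxation times remain open.

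\end{document}
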